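# Length and depth of ultraproducts of Boolean algebras, through partial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2004 preprint of Shelah asserts that for singular $\mu=\mu^\kappa>2^\kappa$ there are $\kappa$ Boolean algebras of depth and length at most $\mu$ whose uniform ultraproducts have depth above $\mu$. We do not prove this as stated: it is false if there is a strongly compact cardinal, and we include a short refutation. Under the same hypotheses we give a simple ZFC proof of the corrected statement, in which the ultraproducts have *length* above $\mu$. The same method proves the original statement under $\square(\mu^+)$.

## §0 Introduction

One theme of Monk's book [Mo96] is the behaviour of cardinal invariants of Boolean algebras under ultraproducts. Let $\mathrm{Length}(B)$ be the supremum of the sizes of chains in $B$, and $\mathrm{Depth}(B)$ the same supremum for well-ordered chains. Monk's Problem 12 asks for a ZFC example of
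$$\mathrm{Depth}\Big(\prod_{i<\kappa}B_i/D\Big)>\Big|\prod_{i<\kappa}\mathrm{Depth}(B_i)/D\Big|.$$
The main theorem of the preprint [Sh04], its Claim 1.1(1), asserts the following for every singular $\mu=\mu^\kappa>2^\kappa$.

> $(*)_{\kappa,\mu}$ Some Boolean algebras $B_i$ $(i<\kappa)$ of depth at most $\mu$ satisfy $\mathrm{Depth}(\prod_i B_i/D)\ge\mu^+$ for all uniform ultrafilters $D$ on $\kappa$.

Its Claim 1.4 adds that $\mathrm{Length}(B_i)\le\mu$.

**This assertion has no ZFC proof unless strongly compact cardinals are inconsistent**; see 2.2(1). The gap is in step $\circledast_3$ of [Sh04]. That step needs $f_\alpha$ to be smaller than $f_\beta$ at their first difference whenever $\alpha<\beta$, but the $f_\alpha$ increase only modulo an ideal. The chain actually constructed is ordered lexicographically, so it witnesses length rather than depth.

In §1 we prove the theorem with this one correction, for all the original $\kappa$ and $\mu$. In §2 we reduce the depth statement to a statement about trees. It follows that $(*)_{\kappa,\mu}$ holds under $\square(\mu^+)$, and that consistently it fails for all these pairs at once.

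For length, a ZFC example at strong limit cardinals appears in Shelah [Sh:620]. The closest work is Garti and Shelah [GS18], who carry out the construction of [Sh04] for length, assuming $\nu^{\mathrm{cf}(\mu)}<\mu$ for all $\nu<\mu$. For depth, Shelah [Sh:652, 5.1] gave examples from $\square_\mu$, and ZFC upper bounds are in [GS11]. The negative result above a compact cardinal is also Shelah's. We recall it as the content of the journal article [Sh:853], which has the same title as the preprint; this attribution is from memory.

We keep Shelah's construction and simplify the main step, the bound on chains in the factors. In [Sh04] and [GS18] that step uses a colouring theorem for finite tuples from a scale, a homogenization of Boolean terms, and an automorphism of a finite subalgebra. We need none of these. A short general lemma (1.4) passes from the algebra to the partial order generating it. A chain in that partial order is small because it is pointwise bounded on a positive set (1.5). These two arguments suffice in the setting of [GS18], and the rest of §1 only removes the extra cardinal arithmetic assumption.

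## §1 On the length version of Monk's problem

Throughout, $\kappa$ is an infinite cardinal and $\lambda$ is regular and uncountable.

**1.1 Claim.** *Assume*

- *(a) $\mu^\kappa=\mu$;*
- *(b) $\mu$ is singular.*

*Then some sequence $\langle B_i:i<\kappa\rangle$ of Boolean algebras satisfies:*

- *($\alpha$) $\mathrm{Depth}(B_i)=\mathrm{Length}(B_i)=\mu$ for all $i$, so every ultraproduct of these invariants has size $\mu$;*
- *($\beta$) $\mathrm{Length}(\prod_i B_i/D)\ge\mu^+$ whenever $D$ is a uniform ultrafilter on $\kappa$.*

The proof is completed at the end of the section.

**1.2 Remark.** By König's theorem, (a) implies $\kappa<\mathrm{cf}(\mu)$. The hypothesis $\mu>2^\kappa$ is not needed.

**1.3 Definition.** 1) For a partial order $P$, let $\mathcal U$ be the set of its upward closed subsets. Let $BA[P]$ be the field of subsets of $\mathcal U$ generated by
$$x_p=\{U\in\mathcal U:p\in U\}\qquad(p\in P).$$
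This is the usual poset algebra; see [ABKR03]. We write ${\uparrow}s$ for the upward closure of $s\subseteq P$.

2) $\boxtimes_{\kappa,\lambda}$ says that there are partial orders $P_i$ $(i<\kappa)$ without chains of size $\lambda$, such that $\prod_iP_i/D$ has a chain of size $\lambda$ for every uniform ultrafilter $D$ on $\kappa$.

Testing at $U={\uparrow}\{p\}$ shows that $x_p\subseteq x_q$ if and only if $p\le q$. So $P$ embeds in $BA[P]$, and $\prod_iP_i/D$ embeds in $\prod_iBA[P_i]/D$.

**1.4 Claim.** *If $BA[P]$ has a chain of size $\lambda$, then so does $P$.*

*Proof.* Let $C$ be such a chain. Each $a\in C$ has a finite support $s_a\subseteq P$: whether $U\in a$ depends only on $U\cap s_a$. By the $\Delta$-system lemma we may assume that $s_a\cap s_b=r$ for all distinct $a,b\in C$.

Partition $\mathcal U$ into finitely many cells according to $U\cap r$. Only finitely many $a$ are unions of cells. So, shrinking $C$, we may assume that all its members split the same cell $W=\{U:U\cap r=e\}$. This cell has the least element $U_0={\uparrow}e$. Shrinking again, and taking complements if necessary, we have $U_0\notin a$ and $a\cap W\neq\emptyset$ for all $a\in C$.

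$\circledast$ If $a_1\subset\dots\subset a_n$ are in $C$, there are $p_1\le\dots\le p_n$ with $p_k\in s_{a_k}\setminus r$.

[Why? Take $V_1\in a_1\cap W$ and put
$$V_{k+1}={\uparrow}(V_k\cap s_{a_k})\qquad(1\le k\le n).$$
The sets $V_{k+1}$ and $V_k$ agree on $s_{a_k}\supseteq r$, so by induction $V_{k+1}\in a_k\cap W$. In particular there is $p_{n+1}\in V_{n+1}\setminus U_0$. Going backwards, choose $p_k\in V_k\cap s_{a_k}$ with $p_k\le p_{k+1}$. As $U_0$ is upward closed, $p_k\notin U_0$. As $V_k\cap r=e\subseteq U_0$, this gives $p_k\notin r$.]

By $\circledast$ and the compactness of $\prod_{a\in C}(s_a\setminus r)$, there are $p_a\in s_a\setminus r$ such that $a\subset b$ implies $p_a\le p_b$. The $p_a$ are distinct, because the sets $s_a\setminus r$ are disjoint. $\square_{1.4}$

So $\boxtimes_{\kappa,\lambda}$, when true, is witnessed by Boolean algebras. Moreover, **$\boxtimes_{\kappa,\mu^+}$ implies the conclusion of 1.1**. Indeed, add to each $P_i$ a copy of the ordinal $\mu$, incomparable with the old elements, and let $B_i=BA[P_i]$.

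Let $J$ be a proper ideal on a set $\mathfrak a$ of regular cardinals. A *$\lambda$-scale modulo $J$* is a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in $(\prod\mathfrak a,<_J)$. Let $\Delta(\alpha,\beta)$ be the first coordinate at which $f_\alpha$ and $f_\beta$ differ. The *lexicographic order* puts $\alpha\prec\beta$ when $f_\alpha$ is smaller there. It is a linear order, and
$$\alpha\prec\beta\prec\gamma\ \Longrightarrow\ \Delta(\alpha,\gamma)=\min\{\Delta(\alpha,\beta),\Delta(\beta,\gamma)\}.\tag{1}$$

**1.5 Claim.** *Assume*

- *(a) $\langle f_\alpha:\alpha<\lambda\rangle$ is a scale in $\prod\mathfrak a$ modulo $J$;*
- *(b) $|\{f_\alpha{\restriction}\theta:\alpha<\lambda\}|<\theta$ for every $\theta\in\mathfrak a$;*
- *(c) $\langle\mathfrak b_i:i<\kappa\rangle$ is a decreasing sequence of $J$-positive sets with empty intersection.*

*Then $\boxtimes_{\kappa,\lambda}$ holds.*

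*Proof.* Following [Sh04], let $P_i=(\lambda,<_i)$, where $\alpha<_i\beta$ means that $\alpha\prec\beta$ and $\Delta(\alpha,\beta)\notin\mathfrak b_i$. This is transitive by (1). If $\alpha\prec\beta$, then $\alpha<_i\beta$ for all large $i$. Hence the constant functions form a copy of $(\lambda,\prec)$ in every uniform ultraproduct.

Let $X$ be a chain in $P_i$ and let $\theta\in\mathfrak b_i$. No two members of $X$ first differ at $\theta$, so for $\alpha\in X$ the value $f_\alpha(\theta)$ is determined by $f_\alpha{\restriction}\theta$. By (b) these values have a bound $g(\theta)<\theta$. Put $g=0$ off $\mathfrak b_i$. All large $\alpha$ satisfy $g<_Jf_\alpha$, and such $\alpha$ are not in $X$, since $\mathfrak b_i\notin J$. Thus $|X|<\lambda$. $\square_{1.5}$

**1.6 Remark.** 1) This already proves 1.1 when $\nu^{\mathrm{cf}(\mu)}<\mu$ for all $\nu<\mu$, for instance when $\mu=\beth_{\kappa^+}$. By [Sh:g, II, §1], every singular $\mu$ has an unbounded subset $\mathfrak a$ of regular cardinals, of order type $\mathrm{cf}(\mu)$, carrying a $\mu^+$-scale modulo the bounded sets. Pass to an unbounded subset so sparse that $|\prod(\mathfrak a\cap\theta)|<\theta$ for all $\theta\in\mathfrak a$. Split it into unbounded sets $\mathfrak a_j$ $(j<\kappa)$, and apply 1.5 with $\mathfrak b_i=\bigcup_{j\ge i}\mathfrak a_j$.

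2) In 1.5 the cardinal $\lambda$ need not be $(\sup\mathfrak a)^+$. Its hypotheses are the data from which the proofs in [Sh04, 1.3] and [GS18] start. We claim nothing beyond this about the variants sketched in [Sh04, 1.1(2)].

For general $\mu$ we use two standard results of pcf theory. Consider sets $\mathfrak a$ of regular cardinals with $|\mathfrak a|^+<\min\mathfrak a$. Write $m(\mathfrak a)=\max\mathrm{pcf}(\mathfrak a)$ for the largest cofinality of an ultraproduct of $\mathfrak a$, and put $m(\emptyset)=1$. The function $m$ is monotone. For nonempty $\mathfrak a$, the cardinal $m(\mathfrak a)$ is regular and at least $\sup\mathfrak a$.

**1.7 Fact** (Shelah [Sh:g, I and II, §§1, 3]; see also [AM10]).

1) *Every singular $\mu$ has an unbounded subset $\mathfrak a$ as above, of order type $\mathrm{cf}(\mu)$, with $m(\mathfrak a)=\mu^+$.*

2) *If $m(\mathfrak a)=\lambda$, there is a $\lambda$-scale modulo the ideal $\{\mathfrak b\subseteq\mathfrak a:m(\mathfrak b)<\lambda\}$ such that $|\{f_\alpha{\restriction}\theta:\alpha<\lambda\}|\le m(\mathfrak a\cap\theta)$ for all $\theta\in\mathfrak a$.*

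Part (1) is the scale theorem quoted in 1.6, restricted to a pcf generator. Part (2) is the existence of scales with few initial segments, on which [Sh04] also relies.

*Proof of 1.1.* Let $\lambda=\mu^+$; we prove $\boxtimes_{\kappa,\lambda}$. Take $\mathfrak a$ from 1.7(1). Since $\mu$ is singular, every $\mathfrak b\subseteq\mathfrak a$ has $m(\mathfrak b)<\mu$ or $m(\mathfrak b)=\lambda$. The latter holds whenever $\mathfrak b$ is unbounded.

**Case 1:** For some $\nu<\mu$ we have $m(\mathfrak a\cap(\nu,\rho))<\mu$ for all $\rho<\mu$.

By recursion choose an unbounded $\mathfrak c\subseteq\mathfrak a\cap(\nu,\mu)$ with $m(\mathfrak c\cap\theta)<\theta$ for all $\theta\in\mathfrak c$. Take a scale on $\mathfrak c$ from 1.7(2), split $\mathfrak c$ as in 1.6(1), and apply 1.5.

**Case 2:** Otherwise.

For a linear order $L$, let $w(L)$ be the supremum of the sizes of families of pairwise disjoint convex subsets, each with at least two points.

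$\circledast_1$ For each $\nu<\mu$ there are $\nu'<\mu$ and a linear order $\prec$ on $\lambda$ such that $\nu<w(X,\prec)\le\nu'$ for all $X\in[\lambda]^\lambda$.

[Why? Let $\rho<\mu$ be least such that $\mathfrak c=\mathfrak a\cap(\nu,\rho)$ has $m(\mathfrak c)=\lambda$. Take a scale on $\mathfrak c$ from 1.7(2), with lexicographic order $\prec$, and put
$$T=\{f_\alpha{\restriction}(\theta+1):\alpha<\lambda,\ \theta\in\mathfrak c\},\qquad \nu'=|T|.$$
Then $\nu'\le\sum_{\theta\in\mathfrak c}m(\mathfrak c\cap\theta)\cdot\theta<\mu$, since $\rho$ is minimal and $|\mathfrak c|<\mathrm{cf}(\mu)$. Fix $X\in[\lambda]^\lambda$. For $t\in T$, the set $X_t=\{\alpha\in X:t\subseteq f_\alpha\}$ is convex in $X$.

Given disjoint convex sets as above, choose $\alpha\prec\beta$ in each and assign to it $t=f_\beta{\restriction}(\Delta(\alpha,\beta)+1)$. Thus $\beta\in X_t$ and $\alpha\notin X_t$. Two pairs $\alpha\prec\beta\prec\alpha'\prec\beta'$ cannot receive the same $t$, as convexity would give $\alpha'\in X_t$. So $w(X,\prec)\le\nu'$.

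Now delete from $X$ those $X_t$ that are singletons. The remaining set $Y$ has size $\lambda$, so $\{f_\alpha:\alpha\in Y\}$ is unbounded in $\prod\mathfrak c$. Hence these functions take $\theta$ values at some $\theta\in\mathfrak c$. The sets $X_{f_\alpha\restriction(\theta+1)}$, for $\alpha\in Y$, show that $w(X,\prec)\ge\theta>\nu$.]

Apply $\circledast_1$ successively $\kappa$ times, each time with $\nu$ above all the earlier $\nu'$. This is possible because $\kappa<\mathrm{cf}(\mu)$. We obtain linear orders $\prec_i$ $(i<\kappa)$ on $\lambda$, no two of which agree on a set of size $\lambda$. (Such "far" orders are familiar from Shelah's work on entangled sequences in [Sh:g].)

For a uniform ultrafilter $D$, define the linear order $\prec_D$ by
$$\alpha\prec_D\beta\iff\{i:\alpha\prec_i\beta\}\in D.$$

$\circledast_2$ There is $X_D\in[\lambda]^\lambda$ such that, for all $i$ with at most one exception, $P_{D,i}=(X_D,{\prec_D}\cap{\prec_i})$ has no chain of size $\lambda$.

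[Why? A chain is a set on which $\prec_D$ and $\prec_i$ agree. If $\prec_D$ agrees with some $\prec_j$ on a set of size $\lambda$, let $X_D$ be that set; then $j$ is the only exception. Otherwise let $X_D=\lambda$.]

At an exceptional index, make the elements of $P_{D,i}$ pairwise incomparable. The constant functions form a copy of $(X_D,\prec_D)$ in $\prod_iP_{D,i}/D$. Finally let $P_i$ be the disjoint union of the $P_{D,i}$ over all uniform $D$, with different summands incomparable. These orders witness $\boxtimes_{\kappa,\lambda}$. $\square_{1.1}$

## §2 On the depth version

By a *tree order* on $\lambda$ we mean a transitive relation $R$, contained in the ordinal order, in which any two predecessors of a point are comparable.

**2.1 Claim.** *Assume $\mu=\mu^\kappa$ is infinite, $\lambda=\mu^+$, and $D$ is an ultrafilter on $\kappa$. Then the following are equivalent.*

- *($\alpha$) There are Boolean algebras $B_i$ of depth at most $\mu$ with $\mathrm{Depth}(\prod_iB_i/D)\ge\lambda$.*
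- *($\beta$) There are tree orders $R_i$ $(i<\kappa)$ on $\lambda$, without chains of size $\lambda$, such that $\{i:\alpha\,R_i\,\beta\}\in D$ whenever $\alpha<\beta<\lambda$.*
- *($\gamma$) There are Boolean algebras $B_i$ of length at most $\mu$ with $\mathrm{Depth}(\prod_iB_i/D)\ge\lambda$.*

*Proof.* For $(\beta)\Rightarrow(\gamma)$ take $B_i=BA[(\lambda,R_i)]$ and use 1.4. The implication $(\gamma)\Rightarrow(\alpha)$ is trivial.

Assume $(\alpha)$. We use an end-homogeneity argument in the manner of Erdős and Rado. Let $\langle a_\alpha/D:\alpha<\lambda\rangle$ be strictly increasing, and write $\alpha<_i\beta$ for $a_\alpha(i)<a_\beta(i)$. For fixed $\delta<\lambda$, the sets
$$S_\beta=\big\{g\in{}^\kappa\delta:\{i:g(i)<_i\beta\}\in D\big\}\qquad(\beta<\lambda)$$
increase with $\beta$. Since $|{}^\kappa\delta|\le\mu$, they are constant from some $h(\delta)\in[\delta,\lambda)$ on.

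If $\beta,\gamma\ge h(\delta)$, then for $D$-almost all $i$ the points $\beta$ and $\gamma$ have the same $<_i$-predecessors in $\delta$. Otherwise, choosing a distinguishing $g(i)<\delta$ for almost all $i$ would give a function in exactly one of $S_\beta$ and $S_\gamma$.

Pass to the subsequence with indices $\beta_\xi=h(\sup_{\zeta<\xi}(\beta_\zeta+1))$, for $\xi<\lambda$, and renumber. Now for all $\beta<\gamma<\lambda$, the following holds for $D$-almost all $i$:
$$\beta<_i\gamma\quad\text{and}\quad(\forall\xi<\beta)\,(\xi<_i\beta\iff\xi<_i\gamma).\tag{2}$$
Let $\beta\,R_i\,\gamma$ mean that $\beta<\gamma$ and (2) holds. This relation is transitive.

Suppose $\alpha<\beta$ are both $R_i$-predecessors of $\gamma$. Then $\alpha<_i\gamma$, so $\alpha<_i\beta$ by (2). Also $\alpha$, $\gamma$ and $\beta$ have the same $<_i$-predecessors below $\alpha$. Hence $\alpha\,R_i\,\beta$, and $R_i$ is a tree order. An $R_i$-chain of size $\lambda$ would give a strictly increasing $\lambda$-sequence in $B_i$, so there is none. $\square_{2.1}$

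**2.2 Conclusion.** *Let $\mu=\mu^\kappa$ be infinite and $\lambda=\mu^+$.*

1) *If there is a strongly compact $\chi$ with $\kappa<\chi\le\mu$, then 2.1($\alpha$) fails for every $D$. In particular, for any strongly compact $\chi$, the pair $\kappa=\aleph_0$, $\mu=\beth_{\omega_1}(\chi)$ is a counterexample to [Sh04, 1.1(1)].*

2) *Relative to large cardinals, it is consistent that 2.1($\alpha$) fails for all such $\kappa,\mu$ and all $D$. Under PFA it fails whenever $\kappa=\aleph_0$, for instance at $\mu=\beth_{\omega_1}$.*

3) *If $\square(\lambda)$ holds, then $(*)_{\kappa,\mu}$ holds, with $\mathrm{Depth}(B_i)=\mathrm{Length}(B_i)=\mu$.*

*Proof.* 1) We refute 2.1($\beta$) by the standard ultrafilter argument for systems; see [MS96] and [LH17, §2]. Strong compactness gives a uniform $\kappa^+$-complete ultrafilter $E$ on $\lambda$. For each $\alpha$, the $\kappa$ sets $\{\beta:\alpha\,R_i\,\beta\}$ cover $(\alpha,\lambda)$. So one of them, with index $i(\alpha)$, belongs to $E$.

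Fix $i$ such that $i(\alpha)=i$ for $\lambda$ many $\alpha$. Any two of these have a common $R_i$-successor, and so are comparable. This is an $R_i$-chain of size $\lambda$, a contradiction.

The cardinal $\mu=\beth_{\omega_1}(\chi)$ is a singular strong limit of cofinality $\omega_1$, so it satisfies $\mu=\mu^{\aleph_0}>2^{\aleph_0}$.

2) We have $\kappa^+\le2^\kappa\le\mu<\lambda$. So, in the terminology of [LH17, §2], a witness to 2.1($\beta$) is a narrow system with no cofinal branch. It has height $\lambda$, width $\kappa$, and one point on each level. Lambie-Hanson [LH17] proves from large cardinals that consistently every narrow system has a cofinal branch. He also proves that PFA implies this for narrow systems of countable width.

3) We use the following consequence of $\square(\lambda)$; see [LR23] and [PR23, Theorem 4.5]. For every infinite regular $\sigma<\lambda$ there is $c:[\lambda]^2\to\sigma$ that is unbounded on $[X]^2$ for all $X\in[\lambda]^\lambda$ and satisfies, for $\alpha<\beta<\gamma$,
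$$c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\},\qquad c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.$$

Take $\sigma=\mathrm{cf}(\kappa)$ and compose $c$ with an increasing cofinal map into $\kappa$. Let $\alpha\,R_i\,\beta$ mean that $\alpha<\beta$ and $c(\alpha,\beta)\le i$. The two inequalities make $R_i$ a tree order, and unboundedness excludes chains of size $\lambda$. Each pair $\alpha<\beta$ is related for all large $i$, so 2.1($\beta$) holds for all uniform $D$ at once. Let $P_i$ be $(\lambda,R_i)$ together with an incomparable copy of $\mu$. By 1.4, the algebras $BA[P_i]$ are as required. $\square_{2.2}$

**2.3 Remark.** In the model of 2.2(2), all infinite Boolean algebras satisfy
$$\mathrm{Depth}\Big(\prod_{i<\kappa}B_i/D\Big)\le\Big(\sup_{i<\kappa}\mathrm{Depth}(B_i)\Big)^\kappa .$$
We do not claim to settle Problem 12 itself, since $|\prod_i\mathrm{Depth}(B_i)/D|$ may be smaller than the right-hand side.
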